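\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Muon \boldmath{$g-2$} and the Gluino Mass in sMSSM\\[2mm] without Parameter Cutoffs}

\vspace{1cm}
{\bf Abstract}
\end{center}

Scans of the flavor symmetry--based MSSM (sMSSM) indicated that a contribution $\Delta a_\mu\gtrsim 2\times10^{-9}$ to the muon anomalous magnetic moment requires a gluino below about 2 TeV. We replace this finding by an analytic bound that needs no upper limit on any mass parameter and no vacuum stability condition. For $\mu>0$, $\tan\beta\le60$ and a bino LSP, we prove that the $\tan\beta$-resummed one-loop contribution is smaller than $m_\mu^2/(3M_1^2)$. Similar bounds hold for a higgsino LSP and for the lighter smuon. We then construct sMSSM solutions with third family masses of 18--28 TeV that reach a quarter to a third of this bound, with the two-loop effects of the heavy scalars included. The largest gluino mass that allows $\Delta a_\mu\ge20.6\times10^{-10}$ with a bino LSP therefore lies between about 3.3 and 6.1 TeV. A contribution of $8\times10^{-10}$, which present data permit, is possible with a 4.9 TeV gluino. The Higgs mass and relic abundance of these solutions are only estimated.

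\newpage

\section{Introduction}

In the MSSM a Higgs boson of mass 125 GeV calls for heavy or strongly mixed stops. Direct searches point the same way. For simplified models with a massless neutralino, ATLAS finds \cite{ATLAS}
\begin{equation}
m_{\tilde g}>2.30~{\rm TeV},\qquad m_{\tilde q}>1.85~{\rm TeV},\qquad
m_{\tilde g}>3.0~{\rm TeV}\ \ ({\rm for}\ m_{\tilde g}=m_{\tilde q}).
\label{lhc}
\end{equation}
The muon anomalous magnetic moment probes the uncolored sparticles. The final Fermilab result \cite{FNAL} gives
\begin{equation}
a_\mu({\rm exp})-a_\mu({\rm SM})=(3.8\pm6.3)\times10^{-10}
\label{now}
\end{equation}
with the 2025 lattice-based prediction \cite{WP25}, and $(26.2\pm4.5)\times10^{-10}$ with the older data-driven one \cite{WP20}. Since the target has moved, it is useful to know the largest contribution $\Delta a_\mu$ that a model can give at each sparticle mass.

Babu, Gogoladze, Shafi and \"Un \cite{BGSU} studied sMSSM \cite{sMSSM}, where the gaugino masses unify and the third family has its own soft mass. They scanned masses up to 3 TeV and required $\Delta a_\mu\ge20.6\times10^{-10}$. They concluded that the gluino and the squarks of the first two families lie below about 2 TeV, and the sleptons below about 800 GeV. Hussain and Khalid \cite{HK} found $m_{\tilde g}\lesssim2.1$ TeV in a similar range.

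Related models have been studied with heavier stops. Ibe et al.\ \cite{IYY,ISYY} took third family masses of 10--12 TeV. For unified gauginos, they found the region with a bino as lightest sparticle (LSP) to be excluded by the LHC. Their surviving point has $m_{\tilde g}=3.6$ TeV, $\Delta a_\mu=14.8\times10^{-10}$ and a charged slepton LSP. Yamaguchi and Yin \cite{YY} raised $\mu$ through negative Higgs mass squares, with stops at 6 TeV. They found slepton LSP solutions with $M_1=0.84$ TeV, and bino LSP solutions for $\tan\beta\gtrsim55$. In the general MSSM, upper mass limits have been obtained numerically, from scans \cite{MW,Badziak} or from vacuum metastability \cite{Endo,Chigusa}.

In this paper we first prove closed-form upper bounds on $\Delta a_\mu$ that hold for arbitrarily large $\mu$ and scalar masses. The underlying idea, that a loop contributing to $a_\mu$ also contributes to the muon mass, is well known \cite{Borzumati,CM}. It gives the estimate $\Delta a_\mu\lesssim C m_\mu^2/M^2$ with $C$ of order one. Bach et al.\ \cite{Bach} mapped $C$ numerically for $\tan\beta\to\infty$, and $C=1/3$ is the equal-mass, large-$\mu$ limit of their formulas. We show that for a bino LSP and $\tan\beta\le60$ this value is the supremum over all masses, with the wino and higgsino loops included.

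We then show that sMSSM comes within a factor of two of the resulting mass limit. Our solutions combine the heavy third family of Ref.~\cite{IYY} with the negative Higgs mass squares of Ref.~\cite{YY}. They give $\Delta a_\mu>20.6\times10^{-10}$ with a bino LSP and $m_{\tilde g}\simeq3.3$ TeV.

Section 2 recalls the model and its renormalization group equations (RGEs). Section 3 gives the expression for $\Delta a_\mu$. Section 4 states the parameter ranges, inputs and approximations. The results are derived in Section 5 and summarized in Section 6.

\section{The Flavor Symmetry--Based MSSM}

In sMSSM the soft terms respect a unified group such as $SO(10)$ and a non-Abelian symmetry that relates the first two families \cite{sMSSM,BGSU}. The parameters are
\begin{equation}
\{m_{1,2},\ m_3,\ M_{1/2},\ A_0,\ \tan\beta,\ \mu,\ m_A\}.
\end{equation}
The last two can be exchanged for $m_{H_u}^2$ and $m_{H_d}^2$ at $M_{\rm GUT}$, which may have either sign.

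Let $u=\ln(M_{\rm GUT}/Q)/16\pi^2$. At one loop
\begin{equation}
g_a^{-2}=g_U^{-2}+2b_au,\qquad M_a=M_{1/2}\,g_a^2/g_U^2,\qquad b_a=(33/5,\,1,\,-3).
\end{equation}
A first family sfermion of hypercharge $Y$ has
\begin{equation}
m^2=m_{1,2}^2+Ys+Y^2K_1+K_2+K_3,
\label{masses}
\end{equation}
where $K_2$ is present only for doublets and $K_3$ only for squarks. The hypercharge $D$-term $s$ depends linearly on $S_0=(m_{H_u}^2-m_{H_d}^2)|_{\rm GUT}$, with slope $-(1-g_1^2/g_U^2)/11$.

Heavy scalars that decouple at $u=u_0$ enter $K_a$ at two loops \cite{MV,AHM}:
\begin{equation}
K_a=\frac{2C_a}{b_a}\left(M_{1/2}^2-M_a^2\right)-\frac{4C_a}{16\pi^2}\,m_3^2\int_0^{u_0}g_a^4\,\sigma_a\,du .
\label{Ka}
\end{equation}
Here $C_a=(3/5,\,3/4,\,4/3)$ and
\begin{align}
m_3^2\sigma_1&=\tfrac15\left(3m_{H_u}^2+3m_{H_d}^2+m_{Q_3}^2+3m_{L_3}^2+8m_{U_3}^2+2m_{D_3}^2+6m_{E_3}^2\right),\nonumber\\
m_3^2\sigma_2&=m_{H_u}^2+m_{H_d}^2+3m_{Q_3}^2+m_{L_3}^2,\nonumber\\
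m_3^2\sigma_3&=2m_{Q_3}^2+m_{U_3}^2+m_{D_3}^2 .
\label{sigma}
\end{align}

\section{The Resummed Muon Anomalous Magnetic Moment}

For positive $a,b,c$ let $D_b=(1-z)a+zb$ and $\bar b=tb+(1-t)c$. Define
\begin{align}
I(a;b,c)&=\int_0^1\!dt\int_0^1\frac{z\,dz}{D_{\bar b}},\qquad\qquad
J_C(a;b,c)=\int_0^1\frac{2z^3\,dz}{D_bD_c},\nonumber\\
J(a;b,c)&=\int_0^1\frac{2z^2(1-z)\,dz}{D_bD_c}=\int_0^1\!dt\int_0^1\frac{2z^2(1-z)\,dz}{D_{\bar b}^2}.
\label{loops}
\end{align}
The $\tan\beta$-enhanced one-loop contribution \cite{Moroi}, with the correction to the muon Yukawa coupling resummed \cite{Marchetti}, is
\begin{equation}
\hat a_\mu=m_\mu^2\,\frac{A_B+A_H}{1+\Delta_B+\Delta_H}.
\label{amu}
\end{equation}
Set $\epsilon_1=g'^2\tan\beta/16\pi^2$ and $\epsilon_2=g_2^2\tan\beta/16\pi^2$. The bino--smuon loop gives
\begin{equation}
A_B=\epsilon_1\mu M_1\,J(M_1^2;m_{\tilde\mu_1}^2,m_{\tilde\mu_2}^2),\qquad
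\Delta_B=\epsilon_1\mu M_1\,I(M_1^2;m_{\tilde\mu_1}^2,m_{\tilde\mu_2}^2).
\end{equation}
The loops with a higgsino give
\begin{align}
A_H={}&\epsilon_2\mu M_2\left[J_C-\tfrac12J\right](m_L^2;M_2^2,\mu^2)\nonumber\\
&+\epsilon_1\mu M_1\left[\tfrac12J(m_L^2;M_1^2,\mu^2)-J(m_R^2;M_1^2,\mu^2)\right],\\
\Delta_H={}&-\tfrac32\epsilon_2\mu M_2\,I(m_L^2;M_2^2,\mu^2)\nonumber\\
&+\epsilon_1\mu M_1\left[\tfrac12I(m_L^2;M_1^2,\mu^2)-I(m_R^2;M_1^2,\mu^2)\right].
\end{align}
The smuon mass matrix has diagonal entries $m_{L,R}^2$ and eigenvalues $m_{\tilde\mu_1}^2\le m_{\tilde\mu_2}^2$, so $m_{L,R}\ge m_{\tilde\mu_1}$. Its off-diagonal entry has magnitude
\begin{equation}
m_{LR}^2=\frac{m_\mu\,\mu\tan\beta}{1+\Delta_B+\Delta_H}.
\label{LR}
\end{equation}

These are Eqs.~(14) and (16) of Ref.~\cite{Bach} in Feynman parameter form, with $J_C=2F_a/a^2$ and $J=2F_b/a^2$. Using the eigenvalues in $A_B$ and $\Delta_B$ makes the bino loop exact in the smuon mixing. As in Ref.~\cite{BGSU}, we omit the smuon trilinear term, terms without $\tan\beta$ enhancement, and higher orders in $m_Z$ over the sparticle masses.

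For numerical statements we include the leading QED logarithm \cite{DG}:
\begin{equation}
\Delta a_\mu=q\,\hat a_\mu,\qquad q=1-\frac{4\alpha}{\pi}\ln\frac{M_{\rm SUSY}}{m_\mu}.
\end{equation}
One has $q\le0.92$ for $M_{\rm SUSY}\ge0.6$ TeV.

\section{Procedure, Parameter Space and Experimental Constraints}

The upper bounds are exact inequalities for Eq.~(\ref{amu}). They are proved on the domain
\begin{equation}
\mu>0,\qquad M_2\ge1.7M_1>0,\qquad \tan\beta\le60,\qquad g_2^2\le0.43,\qquad g'^2\le0.14,
\label{domain}
\end{equation}
where $\epsilon_1\le0.054$ and $\epsilon_2\le0.164$. The sign of $\mu$ and the limit on $\tan\beta$ are those of Ref.~\cite{BGSU}. Gaugino mass unification gives $M_2\simeq1.8M_1$. No mass is bounded from above.

The explicit solutions have $\tan\beta=40$ and the boundary conditions
\begin{equation}
A_0=0,\qquad m_{H_u}^2=-m_3^2+\tfrac12S_0,\qquad m_{H_d}^2=-m_3^2-\tfrac12S_0,\qquad m_3=nM_1 .
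\label{family}
\end{equation}
Here $M_1\ge0.7$ TeV is the low energy bino mass and $26\le n\le40$. We fix $m_{1,2}^2$ and $S_0$ by two linear conditions on the smuon masses,
\begin{equation}
m_L^2=1.2\,M_1^2,\qquad m_R^2=1.3\,M_1^2.
\label{tune}
\end{equation}

We count $M_{1/2}^2/m_3^2$ as one loop factor and compute each mass at its leading order. The Higgs and third family masses then obey one-loop RGEs without gaugino masses and without $S_0$. The light masses follow from Eqs.~(\ref{masses}) and (\ref{Ka}), where both terms of $K_a$ are of the same order.

We take $g_U^{-2}=2.1$ and $u_0=1/6$, corresponding to $Q\simeq30$ TeV. There $g_a^2=(0.233,\,0.411,\,0.909)$, within about 2\% of the measured couplings evolved to that scale. Gaugino masses are evaluated at $u=0.18$, where $M_a/M_{1/2}=(0.469,\,0.854,\,2.059)$. In Eq.~(\ref{amu}) we use $g'^2=0.13$. The Standard Model Yukawa couplings at 30 TeV are about $0.73$, $0.0114$ and $0.0103$ (see, e.g., Ref.~\cite{AM}). Since the gluino threshold lowers $y_b$ for $\mu>0$, we use
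\begin{equation}
y_t^2(u_0)=0.53,\qquad y_b^2(u_0)\le0.21,\qquad y_\tau^2(u_0)\le0.175.
\label{yuk}
\end{equation}

The light spectrum can be tested against the SPheno point in Table I of Ref.~\cite{ISYY}. It has $m_{1,2}=m_{H_{u,d}}=0$, $m_3=12$ TeV and $M_{1/2}=1.65$ TeV. With $\sigma_a\simeq3.5$ and $s\simeq0$, our formulas give a bino at 0.77 TeV, sleptons at 0.49 and 0.93 TeV, and the lightest squark at 2.6 TeV. The listed values are 0.766, 0.486, 0.942 and 2.73 TeV. (We find the lighter slepton to be right-handed, opposite to the labels in that table.)

The same point has $m_{\tilde g}/m_{\tilde\chi_1^0}=4.72$, in line with $M_3/M_1=4.4$ plus the pole mass correction. We quote gluino masses using
\begin{equation}
m_{\tilde g}\simeq4.7\,M_1.
\label{ratio}
\end{equation}
This ratio depends only logarithmically on the spectrum.

For comparison with Ref.~\cite{BGSU} we keep its requirements: a neutralino LSP, radiative electroweak symmetry breaking, and $\Delta a_\mu=(28.6\pm8.0)\times10^{-10}$. Its windows $123\le m_h/{\rm GeV}\le127$ and $0.0913\le\Omega h^2\le0.1363$ are discussed in Section 5.3.

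\section{Results}

\subsection{Upper bounds}

On the whole domain (\ref{domain}),
\begin{align}
\hat a_\mu&<\frac{m_\mu^2}{3M_1^2}&&\text{if } M_1\le\mu \text{ and } M_1\le m_{\tilde\mu_1}\quad\text{(bino LSP)},\label{B1}\\
\hat a_\mu&<\frac{m_\mu^2}{8\mu M_1}&&\text{if } \mu\le M_1 \text{ and } \mu\le m_{\tilde\mu_1}\quad\text{(higgsino LSP)},\label{B2}\\
\hat a_\mu&<\frac{m_\mu^2}{m_{\tilde\mu_1}^2}&&\text{for any LSP}.\label{B3}
\end{align}

To prove these we first bound the loop functions. Put $p=\sqrt{bc}$. From $D_b\ge zb$,
\begin{equation}
I\le\frac{\ln(b/c)}{b-c}\le\frac1p,\qquad J\le\frac1{bc},\qquad J_C\le\frac1{bc}.
\label{L1}
\end{equation}
If $a\ge c$, then also $D_c\ge c$, and so
\begin{equation}
J\le\frac1{3bc},\qquad J_C\le\frac2{3bc}\qquad(a\ge c).
\label{L2}
\end{equation}
The Cauchy--Schwarz inequality gives $D_bD_c\ge D_p^2$. Using $D_p^2\ge4z(1-z)ap$ for $J$, and $\int_0^1dz/D_p^2=1/(ap)$ for $J_C$, we get
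\begin{equation}
J\le\frac1{4ap},\qquad J_C\le\frac2{ap}.
\label{L3}
\end{equation}

The main step compares the magnetic moment with the mass correction:
\begin{equation}
J\le\frac{I}{3a}\quad\text{if } b,c\ge a,\qquad\qquad J\le\frac{I}{\min(b,c)}\quad\text{always}.
\label{L4}
\end{equation}
By Eq.~(\ref{loops}), $I$ and $J$ are averages over $t$ of their values at equal arguments $(\bar b,\bar b)$. It therefore suffices to prove Eq.~(\ref{L4}) for $b=c$.

For the first inequality write $b=a(1+r)$ with $r\ge0$. Since $D_b\le b$, we have $I\ge1/(2b)$. Also $D_b^2\ge a^2(1+2rz)$. The function $z/(1+2rz)$ is concave, and $6z(1-z)$ is a probability density with mean $1/2$. Jensen's inequality gives
\begin{equation}
J\le\frac1{3a^2}\int_0^1 6z(1-z)\,\frac{z}{1+2rz}\,dz\le\frac1{6a^2(1+r)}=\frac1{6ab}\le\frac I{3a}.
\label{jensen}
\end{equation}
For the second, $zb\le D_b$ gives
\begin{equation}
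I-bJ\ge\int_0^1(2z-1)\,\frac z{D_b}\,dz\ge0,
\end{equation}
because $z/D_b$ is increasing and $2z-1$ is odd about $z=1/2$.

We now apply these to Eq.~(\ref{amu}). Equation (\ref{L1}) gives $\Delta_H\ge-\frac32\epsilon_2-\epsilon_1\ge-0.30$. The denominator is thus at least $0.70+\Delta_B$, with $\Delta_B>0$. Hence, for any scale $\Lambda$,
\begin{equation}
\Lambda^2A_B\le\Delta_B\quad\text{and}\quad\Lambda^2A_H<0.70\qquad\Longrightarrow\qquad\hat a_\mu<m_\mu^2/\Lambda^2 .
\label{crit}
\end{equation}
In bounding $A_H$ we drop its two negative terms.

For Eq.~(\ref{B1}) take $\Lambda^2=3M_1^2$. The first condition in Eq.~(\ref{crit}) is Eq.~(\ref{L4}). The second follows from Eq.~(\ref{L1}):
\begin{equation}
3M_1^2A_H\le3M_1^2\left(\frac{\epsilon_2}{\mu M_2}+\frac{\epsilon_1}{2\mu M_1}\right)\le3\epsilon_2+\tfrac32\epsilon_1<0.58 .
\end{equation}
For Eq.~(\ref{B3}) take $\Lambda=m_{\tilde\mu_1}$. The first condition is again Eq.~(\ref{L4}), and Eq.~(\ref{L3}) gives $\Lambda^2A_H\le2\epsilon_2+\epsilon_1/8<0.34$.

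For Eq.~(\ref{B2}) apply Eq.~(\ref{L3}) to $A_B$ and Eq.~(\ref{L2}) to $A_H$:
\begin{equation}
\mu M_1(A_B+A_H)\le\frac{\epsilon_1}4+\frac{2\epsilon_2}{3\times1.7}+\frac{\epsilon_1}6<0.087<\frac{0.70}8 .
\end{equation}
This completes the proof.

The constant in Eq.~(\ref{B1}) cannot be lowered on the domain (\ref{domain}). Take $m_L=m_R$, $m_{\tilde\mu_1}=M_1$ and $\mu\to\infty$, so that $\hat a_\mu\to m_\mu^2J/I$. By Eq.~(\ref{LR}), $m_{LR}^2/M_1^2\simeq32\pi^2m_\mu/(g'^2M_1)$, which tends to zero for large $M_1$. Then $J/I\to1/(3M_1^2)$. The assumption $\mu>0$ is also needed, since for $\mu<0$ the denominator of Eq.~(\ref{amu}) can vanish.

Combining Eqs.~(\ref{B1}) and (\ref{ratio}) gives, for a bino LSP,
\begin{equation}
m_{\tilde g}\lesssim6.1~{\rm TeV}\left(\frac{20.6\times10^{-10}}{\Delta a_\mu}\right)^{1/2}.
\label{gluino}
\end{equation}
Table 1 lists some values. For a higgsino LSP and $\Delta a_\mu\ge20.6\times10^{-10}$, Eq.~(\ref{B2}) gives $\mu M_1<0.63~{\rm TeV}^2$. The same 6.1 TeV limit then holds whenever $\mu\ge0.49$ TeV.

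\begin{table}[h]\centering
\begin{tabular}{|l|cccc|}
\hline
$\Delta a_\mu\times10^{10}$ at least&20.6&10.1&3.8&1.45\\
\hline
$M_1$ (bino LSP)&1.29&1.85&3.01&4.86\\
$m_{\tilde g}$ (bino LSP)&6.1&8.7&14&23\\
$m_{\tilde\mu_1}$ (any LSP)&2.24&3.19&5.20&8.42\\
\hline
\end{tabular}
\caption{Upper limits in TeV. The columns are the lower $1\sigma$ edge used in Ref.~\cite{BGSU}, the upper $1\sigma$ edge and central value of Eq.~(\ref{now}), and the present experimental error.}
\end{table}

Equation (\ref{jensen}) also shows why the scans stopped near 2 TeV. It gives $A_B\le\epsilon_1\mu/(6M_1^3)$. For $\mu\le3$ TeV, the bino term $m_\mu^2A_B$ therefore falls below $20.6\times10^{-10}$ once $M_1>0.53$ TeV.

\subsection{Solutions with a heavy gluino}

In sMSSM a large $\mu$ requires large scalar masses, and these feed into the light spectrum through Eq.~(\ref{Ka}). We now check that the family (\ref{family}) nevertheless has electroweak symmetry breaking, $m_{1,2}^2>0$ and a bino LSP.

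We start with the Yukawa couplings. Define
\begin{equation}
e_f(u)=\exp\Big(-N_f\int_u^{u_0}y_f^2\,du'\Big),\qquad
E_f(u)=\prod_a\left[\frac{g_a^2(u_0)}{g_a^2(u)}\right]^{c_a^f/b_a},
\end{equation}
with $N_t=N_b=12$, $N_\tau=8$, $c^t=(\frac{13}{15},3,\frac{16}3)$, $c^b=(\frac7{15},3,\frac{16}3)$ and $c^\tau=(\frac95,3,0)$. In integral form (cf.\ Ref.~\cite{AuM}) the one-loop RGEs read
\begin{align}
1-e_t&=12y_t^2(u_0)\int_u^{u_0}E_t\,e_b^{-1/6}\,du',\nonumber\\
1-e_b&=12y_b^2(u_0)\int_u^{u_0}E_b\,e_t^{-1/6}e_\tau^{-1/4}\,du',\nonumber\\
1-e_\tau&=8y_\tau^2(u_0)\int_u^{u_0}E_\tau\,e_b^{-1/2}\,du'.
\label{ef}
\end{align}
Simpson's rule with four intervals gives $\int_0^{u_0}E_f\,du=0.0767,\ 0.0777,\ 0.1253$ for $f=t,b,\tau$.

All $e_f$ equal one at $u_0$. As long as $(e_t,e_b,e_\tau)\ge(0.48,\,0.76,\,0.79)$, the right-hand sides of Eq.~(\ref{ef}) are at most $(0.511,\,0.235,\,0.202)$. These lower limits are therefore never reached, and at $u=0$
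\begin{equation}
0.487\le1-e_t\le0.511,\qquad1-e_b\le0.235,\qquad1-e_\tau\le0.202 .
\end{equation}

Next consider the heavy scalars. In units of $m_3^2$, let $X_f$ be the sum of the three soft squared masses at the Yukawa vertex $f$, and let $R_f=\int_0^u2y_f^2X_f\,du'$. In the same units
\begin{align}
m_{H_u}^2&=-1-3R_t,& m_{Q_3}^2&=1-R_t-R_b,& m_{L_3}^2&=1-R_\tau,\nonumber\\
m_{H_d}^2&=-1-3R_b-R_\tau,& m_{U_3,D_3,E_3}^2&=1-2R_{t,b,\tau}.&&
\label{heavy}
\end{align}
It follows that
\begin{equation}
X_t=1-6R_t-R_b,\qquad X_b=1-R_t-6R_b-R_\tau,\qquad X_\tau=1-3R_b-4R_\tau .
\label{X}
\end{equation}
While all $X_f$ are positive, $dX_f/du\le-N_fy_f^2X_f$. This gives $R_f\le2(1-e_f(0))/N_f$, which in turn keeps every $X_f$ in Eq.~(\ref{X}) positive. It also gives $X_t(u_0)\le e_t(0)$, that is, $6R_t\ge1-e_t(0)-R_b$ at $u_0$. Hence at $u_0$
\begin{equation}
0.074\le R_t\le0.086,\qquad0\le R_b\le0.040,\qquad0\le R_\tau\le0.051 .
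\label{R}
\end{equation}
All third family sfermions are thus heavier than $0.9\,m_3$. At large $\tan\beta$ the minimization conditions are $\mu^2=-m_{H_u}^2$ and $m_A^2=m_{H_d}^2-m_{H_u}^2$. They give
\begin{equation}
1.22\,m_3^2\le\mu^2\le1.26\,m_3^2,\qquad m_A^2=(3R_t-3R_b-R_\tau)\,m_3^2\ge0.05\,m_3^2 .
\label{ewsb}
\end{equation}
Electroweak symmetry breaking therefore succeeds.

The terms neglected in $m_A^2$ are of order one or two percent of $m_3^2$. The largest comes from $S_0$. It must supply a positive $s$ (see below) and offset a negative two-loop contribution to $s$ \cite{MV}, so $S_0<0$, which raises $m_A^2$. There is also an independent check. At leading order $m_A^2$ is proportional to the common initial value of the $X_f$. Its sign is thus the same as for $m_{H_{u,d}}^2=0$, where Ref.~\cite{ISYY} finds symmetry breaking at $\tan\beta=40$ and 50.

We turn to the smuons. For $b=c=1.25$, Eq.~(\ref{loops}) gives $J(1;b,c)=0.127$ and $I(1;b,c)=0.430$. The splitting of the smuon eigenvalues changes these values by less than 1\%. The higgsino loops raise $\hat a_\mu$ by a few percent, and we drop them. Then
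\begin{equation}
\Delta a_\mu=q\,\frac{m_\mu^2}{M_1^2}\,\frac{0.127\,x}{1+0.430\,x},\qquad x=0.0329\,\frac\mu{M_1}.
\label{result}
\end{equation}
Here $\Delta_B=0.430\,x\ge0.0156\,n$. The muon Yukawa coupling $y_\mu=m_\mu\tan\beta/[174~{\rm GeV}\,(1+\Delta_B)]$ therefore obeys $ny_\mu\le0.60$. So $m_{LR}^2\le(118~{\rm GeV})\,M_1\le0.17M_1^2$, and Eq.~(\ref{tune}) gives $m_{\tilde\mu_1}^2\ge1.07M_1^2$.

Since $m_{H_d}^2$ is large and negative, $y_\mu$ also splits the smuons from the selectrons. It raises $m_R^2$ by $\delta M_1^2$ and $m_L^2$ by $\frac12\delta M_1^2$. With $y_\mu^2(u)=y_\mu^2(u_0)E_\tau e_b^{-1/2}e_\tau^{-1/4}$,
\begin{equation}
0<\delta=\frac4{M_1^2}\int_0^{u_0}y_\mu^2\,|m_{H_d}^2|\,du\le4\times0.36\times0.1253\times1.22\times1.18<0.26 .
\end{equation}
From here on, light masses are in units of $M_1$. The selectrons are heavier than the bino:
\begin{equation}
m_{\tilde e_R}^2=1.3-\delta>1.04,\qquad m_{\tilde e_L}^2=1.2-\tfrac12\delta>1.07 .
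\end{equation}

It remains to find $m_{1,2}^2$ and the squark masses. Equations (\ref{sigma}) and (\ref{heavy}) give
\begin{align}
\sigma_1&=2.8-5.2R_t-2.8R_b-3.6R_\tau&&\in[2.05,\,2.8],\nonumber\\
\sigma_2&=2-6R_t-6R_b-2R_\tau&&\in[1.14,\,2],\nonumber\\
\sigma_3&=4-4R_t-4R_b&&\in[3.49,\,4].
\end{align}
Let $\bar\sigma_a$ be the average of $\sigma_a$ with weight $g_a^4$. At every $u$ we have $\sigma_1-\sigma_2\ge0.71$. Both $\sigma_2$ and $g_1^4/g_2^4$ decrease with $u$, so also $\bar\sigma_1-\bar\sigma_2\ge0.71$.

Using $\int_0^{u_0}g_a^4\,du=u_0g_U^2g_a^2(u_0)$, Eq.~(\ref{Ka}) becomes
\begin{equation}
K_a=k_a-w_a\bar\sigma_an^2,\quad k_a=(0.644,\,1.849,\,13.08),\quad w_a=(2.81,\,6.20,\,24.4)\times10^{-4}.
\end{equation}
Solve Eq.~(\ref{masses}) for $m_{1,2}^2$ and $s$ in terms of the selectron masses. For $26\le n\le40$ this gives
\begin{align}
m_{1,2}^2&=\tfrac13(m_{\tilde e_R}^2+2m_{\tilde e_L}^2)-\tfrac23K_2-\tfrac12K_1\ \ge\ 7.5\times10^{-4}n^2-0.50\ >\ 0,\nonumber\\
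s&=\tfrac23(m_{\tilde e_R}^2-m_{\tilde e_L}^2)+\tfrac23K_2-\tfrac12K_1\ >\ 0.17 .
\end{align}
The squark masses are then
\begin{align}
m_{\tilde u_R}^2&=\tfrac19(10m_{\tilde e_L}^2-m_{\tilde e_R}^2)+K_3-\tfrac{10}9K_2+\tfrac5{18}K_1=c_0-\omega n^2,\nonumber\\
m_{\tilde d_R}^2-m_{\tilde u_R}^2&=s-\tfrac13K_1>0.36,\nonumber\\
m_{\tilde q_L}^2-m_{\tilde u_R}^2&=\tfrac56s+K_2-\tfrac5{12}K_1>0.24,
\label{squarks}
\end{align}
with $12.27\le c_0\le12.40$ and $7.2\times10^{-3}\le\omega\le9.2\times10^{-3}$.

The lightest squarks are $\tilde u_R$ and $\tilde c_R$. They first become degenerate with the bino at some $n_{\max}$ between 35 and 40. Every $n$ with $26\le n<n_{\max}$ therefore gives an sMSSM spectrum with a bino LSP.

By Eqs.~(\ref{ewsb}) and (\ref{result}), $\hat a_\mu M_1^2/m_\mu^2$ grows from 0.085 at $n=26$ to 0.102--0.115 for $34\le n\le40$. This is a quarter to a third of the bound (\ref{B1}). Table 2 shows three points.

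\begin{table}[h]\centering
\begin{tabular}{|c|ccc|}
\hline
&Point 1&Point 2&Point 3\\
\hline
$n$&34--40&26&26\\
$M_{1/2}$&1.49&1.49&2.24\\
$m_3$&24--28&18&27\\
$\mu$&26--31&20&30\\
$m_A$&$>5$&$>4$&$>6$\\
\hline
$\Delta a_\mu\times10^{10}$&{\bf 21--24}&{\bf 18}&{\bf 7.9}\\
\hline
$m_{\tilde\chi_1^0}$&0.70&0.70&1.05\\
$m_L,\ m_R$&0.77, 0.80&0.77, 0.80&1.15, 1.20\\
$m_{\tilde u_R}$&0.70--0.84&1.7--1.9&2.6--2.9\\
$m_{\tilde g}$&{\bf 3.3}&{\bf 3.3}&{\bf 4.9}\\
\hline
\end{tabular}
\caption{Leading order solutions with $\tan\beta=40$ and $A_0=0$. Masses are in TeV. Point 1 stands for the end of the family, where $M_1<m_{\tilde u_R}\le1.2M_1$.}
\end{table}

Point 1 meets the $g-2$ requirement of Ref.~\cite{BGSU} with a gluino well above 2 TeV. If Eq.~(\ref{now}) is used instead, Points 1 and 2 are too high by more than $2\sigma$. The present measurement thus constrains sMSSM at gluino masses beyond Eq.~(\ref{lhc}). Point 3 agrees with Eq.~(\ref{now}) within $1\sigma$, and its contribution is five times the experimental error.

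\subsection{Higgs mass, dark matter and other constraints}

The statements in this subsection are estimates. The results above do not depend on them.

The stops have mass $M_S\simeq0.93\,m_3=17$--26 TeV and little mixing. For degenerate sparticles at 10 TeV, no stop mixing and $\tan\beta=20$, Ref.~\cite{BGSS} finds $m_h=123.6$ GeV (see also Ref.~\cite{Slavich}). The running of the Higgs quartic coupling adds about $3.3~{\rm GeV}\times\ln(M_S/10~{\rm TeV})$. We estimate $m_h\simeq125$--127 GeV for Table 2, with an uncertainty of 1--2 GeV.

Near $n_{\max}$ the bino coannihilates with $\tilde u_R$ and $\tilde c_R$. At exact degeneracy and $M_1/T\ge25$, the mass limits above give $g_{\rm eff}<21$ coannihilating degrees of freedom. Keep only $\tilde q\tilde q^*\to gg$, for which $\sigma v=14\pi\alpha_s^2/(27M_1^2)$ \cite{DGS}. For $M_1=0.7$ TeV and $\alpha_s=0.085$,
\begin{equation}
\langle\sigma v\rangle_{\rm eff}\ge\frac{36}{g_{\rm eff}^2}\,\sigma v\gtrsim2\times10^{-9}~{\rm GeV}^{-2}.
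\end{equation}
In the freeze-out approximation \cite{GS} this means $\Omega h^2\lesssim0.12$. At $m_{\tilde u_R}=1.2M_1$ the squarks are Boltzmann suppressed, and slepton coannihilation is too weak for a bino above about 0.6 TeV \cite{EFOS}. By continuity we expect the abundance window of Ref.~\cite{BGSU} to be crossed within the range of Point 1.

We do not propose this as a viable thermal relic. A nearly degenerate up squark strongly enhances scattering on nucleons \cite{HIN}, and we expect LZ \cite{LZ} to exclude it. At Points 2 and 3 the thermal abundance is too large, so bino dark matter would need dilution.

We have not computed flavor observables or vacuum lifetimes, and we have not recast LHC searches. Squark searches may well exclude Points 1 and 2. Point 3 lies well above the separate squark and gluino limits in Eq.~(\ref{lhc}).

\section{Conclusion}

We have bounded the sMSSM contribution to the muon $g-2$ without restricting the mass parameters. For $\mu>0$, $\tan\beta\le60$ and a bino LSP, the resummed one-loop contribution is less than $m_\mu^2/(3M_1^2)$. This gives the gluino limit (\ref{gluino}) for any positive value of $\Delta a_\mu$. Equations (\ref{B2}) and (\ref{B3}) cover a higgsino LSP and the lighter smuon. We have not obtained a corresponding limit on the squarks.

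A leading order analytic solution of the RGEs reaches a quarter to a third of the bound. The limit of about 2 TeV that earlier scans inferred from $g-2$ thus reflects their parameter range. At $\Delta a_\mu=20.6\times10^{-10}$, the largest gluino mass with a bino LSP lies between about 3.3 and 6.1 TeV. Whether so heavy a spectrum can also give thermal dark matter that passes direct detection remains open.

\end{document}
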